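# A short proof of McCarty's edge bound for the Colin de Verdière parameter

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite, simple and nonempty. We write $\mu(G)$ for the Colin de Verdière parameter, $\overline G$ for the complement, and $\omega(G)$ and $\Delta(G)$ for the clique number and maximum degree.

**Theorem (McCarty [7]).** *Let $G$ have $n$ vertices. Suppose that $G$ is chordal, or $\overline G$ is chordal, or $\mu(G)\ge n-6$, or $\mu(G)\le 7$. Then*
$$|E(G)|\le \mu(G)\,n-\binom{\mu(G)+1}{2}.\tag{1}$$

**Previous work.** The simplest proof I know is McCarty's; I have not been able to search the literature. The chordal case is immediate, and she treats the other three separately.

- For chordal $\overline G$, she uses the Mitchell–Yengulalp inequality $\mu(G)+\mu(\overline G)\ge n-2$ [8] and the Fallat–Mitchell determination of $\mu$ for chordal graphs [2].
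- For $\mu\le7$, she uses the extremal theorems for clique minors of Mader [6], Jørgensen [4], and Song and Thomas [9]. She excludes their exceptional graphs by the Kotlov–Lovász–Vempala theorem on complements of planar graphs [5].
- For $\mu\ge n-6$, she analyses subdivisions of $K_4$, $K_{2,3}$, $K_5$ and $K_{3,3}$ in $\overline G$. This needs the case $\mu\le7$, the theorem on planar complements, and the results of [5] on graphs with $\mu\ge n-3$. It also needs both the spectral and the Kuratowski-type characterizations of planarity and outerplanarity.

**What is new.** One short reduction (Proposition 4) handles chordal complements and $\mu\ge n-6$ together: one can always delete a vertex or contract an edge while losing at most $\mu$ edges. The reduction needs only two elementary vector constructions, both proved here. Thus the first three cases of the theorem follow from a single induction that uses **none of the results listed above**.

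For $\mu\le7$, I keep one of McCarty's inputs, the Song–Thomas theorem on $K_9$ minors. It is a deep, computer-assisted result, and I do not simplify its proof. The deduction from it now needs only an explicit configuration of vectors in the plane. No lemma of [7] is used.

### Standard facts

The parameter $\mu(G)$ is the largest corank of a real symmetric matrix $M$, indexed by $V(G)$, such that:

- **(M1)** for $i\ne j$, $M_{ij}<0$ if $ij\in E(G)$, and $M_{ij}=0$ otherwise;
- **(M2)** $M$ has exactly one negative eigenvalue, counted with multiplicity;
- **(M3)** if $X$ is symmetric, vanishes on the diagonal and on the edges of $G$, and satisfies $MX=0$, then $X=0$.

As in [3], we apply this definition to disconnected graphs too. McCarty instead takes the maximum over components. The two conventions agree for graphs with an edge [3], and (1) is trivial for edgeless graphs under either.

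We use the following basic properties [1, 3].

- **(F1)** If $G'$ is a minor of $G$, then $\mu(G')\le\mu(G)$.
- **(F2)** $\mu(K_m)=m-1$. Hence $\mu(G)\le |V(G)|-1$.
- **(F3)** $\mu(G)\le\mu(G-v)+1$, with equality if $v$ is adjacent to all other vertices and $G-v$ has an edge.

We also use the textbook fact that the vertices of a chordal graph can be ordered so that the earlier neighbours of each vertex form a clique.

## 2. Two lower bounds on $\mu$

The statements in this section are known. Lemmas 1 and 2 come from Kotlov, Lovász and Vempala [5]. The bound in Lemma 3 is due to Mitchell and Yengulalp [8], who use stacked polytopes and orthogonal spheres. We give short direct proofs.

A *representation* in $\mathbb R^d$ of a graph $H$ is an ordering $1,\dots,n$ of its vertices together with vectors $u_1,\dots,u_n\in\mathbb R^d$ such that:

- **(R1)** for $i\ne j$, $u_i\cdot u_j=1$ if $ij\in E(H)$, and $u_i\cdot u_j<1$ otherwise;
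- **(R2)** the vectors of the earlier neighbours of each vertex are linearly independent.

**Lemma 1.** *If an $n$-vertex graph $H$ has a representation in $\mathbb R^d$, then $\mu(\overline H)\ge n-d-1$.*

*Proof.* Form $G^+$ from $\overline H$ by adding a vertex $0$ adjacent to all others, and put $u_0=0$. Let $U$ have columns $u_0,\dots,u_n$, and set $M=U^{\mathsf T}U-J$, where $J$ is the all-ones matrix.

By (R1), $M$ satisfies (M1) for $G^+$. It is positive semidefinite on the hyperplane $\mathbf 1^\perp$ and has $M_{00}=-1$, so it satisfies (M2).

Let $X$ be as in (M3). Row $0$ of $M$ is $-\mathbf 1^{\mathsf T}$, so $JX=0$. Hence $U^{\mathsf T}UX=0$, and so $UX=0$. If $X\neq0$, let column $i$ be its last nonzero column. Since $X$ is symmetric, this column is supported on the earlier $H$-neighbours of $i$. Then $UX=0$ contradicts (R2). So (M3) holds.

Since $M$ has rank at most $d+1$, we get $\mu(G^+)\ge n-d$. Now apply (F3). ∎

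A *star forest* is a graph whose components are stars $K_{1,m}$ with $m\ge0$.

**Lemma 2.** *If $H$ is a star forest on $n$ vertices, then $\mu(\overline H)\ge n-3$.*

*Proof.* Give the stars $S$ distinct unit vectors $x_S\in\mathbb R^2$. Choose $r>1$ so that $r^2\,x_S\cdot x_T<1$ whenever $S\ne T$. Assign $rx_S$ to the centre of $S$ and $x_S/r$ to each of its leaves. With the centres ordered first, this is a representation in $\mathbb R^2$, so Lemma 1 applies. ∎

**Lemma 3.** *If $H$ is a chordal graph on $n$ vertices, then $\mu(\overline H)\ge n-\omega(H)-2$.*

*Proof.* By Lemma 1, it suffices to represent $H$ in $\mathbb R^d$ with $d=\omega(H)+1$. We place the vectors one at a time, in an order in which the earlier neighbours of each vertex form a clique.

Call a unit vector $x$ a *witness* for a set $Q$ of placed vertices if

- $x\cdot u_i=1$ for $i\in Q$, and $x\cdot u_i<1$ for every other placed vertex $i$; and
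- $x$ and the vectors $u_i$, $i\in Q$, are linearly independent.

*If $Q$ has a witness $x$, then every $L\subseteq Q$ has a witness.* Indeed, by independence, the map $z\mapsto\big(z\cdot z,\ (z\cdot u_i)_{i\in Q}\big)$ has surjective derivative at $x$. It therefore maps each neighbourhood of $x$ onto a neighbourhood of $(1,\dots,1)$. So there are unit vectors $z$ arbitrarily close to $x$ with $z\cdot u_i=1$ on $L$ and $z\cdot u_i<1$ on $Q\setminus L$. The remaining strict inequalities and the independence persist near $x$.

We maintain a witness for every clique of placed vertices, including the empty clique. Initially any unit vector will do.

Let $v$ be the next vertex, $K$ its clique of earlier neighbours, and $x$ the witness for $K$. Since $|K|+1<d$, there is a vector $y\neq0$ orthogonal to $x$ and to all $u_i$, $i\in K$. Put
$$u_v=x+y.$$
If $y$ is chosen short enough, the following hold.

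1. Conditions (R1) and (R2) continue to hold, because $x$ was a witness for $K$.
2. Every old clique other than $K$ keeps its witness $x'$. Indeed, $x'$ and $x$ are distinct unit vectors, so $x'\cdot x<1$, and hence $x'\cdot u_v<1$.
3. The vector $x$ is now a witness for $K\cup\{v\}$. Indeed, $x\cdot u_v=1$, and $y$ lies outside the span of $x$ and the $u_i$, $i\in K$.

Every clique not covered by item 2 is a subset of $K\cup\{v\}$, so it too has a witness. This completes the step. ∎

## 3. The reduction

Contracting edges that lie in few triangles, and then examining a vertex of minimum degree, is Mader's method [6], also used in [4, 9]. In our setting, Lemmas 2 and 3 are enough to complete it.

**Proposition 4.** *Let $G$ have $n$ vertices, and let $t\ge\mu(G)$ be an integer. If $\overline G$ is chordal or $n\le t+6$, then $G$ has a vertex of degree at most $t$ or an edge in fewer than $t$ triangles.*

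*Proof.* Suppose not. Let $v$ be a vertex of minimum degree $\delta\ge t+1$, and let $N$ be its set of neighbours. Every edge at $v$ lies in at least $t$ triangles, so every vertex of $N$ has at least $t$ neighbours in $N$. In each case below we show that $\mu(G)\ge t+1$, a contradiction.

**Case $\delta=t+1$.** Then $N\cup\{v\}$ is a clique of size $t+2$, so $\mu(G)\ge t+1$.

**Case $\delta=t+2$.** Let $R=V(G)\setminus(N\cup\{v\})$. If $R$ is empty, then $G=K_{t+3}$ and we are done. So assume that $R\neq\emptyset$.

The non-edges inside $N$ form a matching; call their ends *matched*. We claim that some component $C$ of $G[R]$ contains a neighbour of every matched vertex.

- If $G[R]$ has an isolated vertex, then that vertex has at least $t+2$ neighbours, all in $N$. It is therefore adjacent to all of $N$, and we take it as $C$.
- Otherwise $G[R]$ is connected. For if not, edges from two components would give both an induced 4-cycle in $\overline G$ and $n\ge(t+3)+4$, contrary to the hypothesis. Take $C=G[R]$. A matched vertex has only $t+1$ neighbours in $N\cup\{v\}$, so it has one in $C$.

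Contract $C$ to a vertex $w$ and delete the rest of $R$. The resulting minor has $t+4$ vertices. Its non-edges are the matching in $N$ and a star centred at $w$ that contains no matched vertex. So its complement is a star forest, and Lemma 2 and (F1) give $\mu(G)\ge t+1$.

**Case $\delta\ge t+3$.** Put $\Delta=\Delta(\overline G)=n-1-\delta$. There is a chordal graph $H\supseteq\overline G$ on the same vertices with $\omega(H)\le\Delta+1$. If $\overline G$ is chordal, take $H=\overline G$. Otherwise $\overline G$ contains a cycle and $n\le t+6$, which forces $\Delta=2$. The components of $\overline G$ are then paths and cycles, and we triangulate each cycle by the chords from one of its vertices.

By (F1) and Lemma 3,
$$\mu(G)\ge\mu(\overline H)\ge n-\Delta-3=\delta-2\ge t+1.\qquad∎$$

## 4. Proof of the theorem

### The first three cases

Fix an integer $t\ge0$. We prove the following statement by induction on $n=|V(G)|$. Taking $t=\mu(G)$ then gives (1).

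> Suppose that $\mu(G)\le t\le n-1$, and that $G$ is chordal, or $\overline G$ is chordal, or $n\le t+6$. Then $|E(G)|\le tn-\binom{t+1}2$.

For $n=t+1$ the bound equals $\binom n2$. For larger $n$, it suffices to find a minor on $n-1$ vertices that satisfies the hypotheses and has lost at most $t$ edges.

If $G$ is chordal, delete a vertex whose neighbours form a clique. Its degree is at most $\omega(G)-1\le t$, and the remaining graph is chordal.

Otherwise, delete the vertex or contract the edge given by Proposition 4. Either operation loses at most $t$ edges and preserves the conditions $\mu\le t$ and $n\le t+6$. Deleting a vertex also preserves chordality of the complement.

So does contracting an edge $ab$. The complement of $G/ab$ consists of $\overline G-\{a,b\}$ and a new vertex joined to the common $\overline G$-neighbours of $a$ and $b$. If $\overline G$ is chordal, these common neighbours form a clique in $\overline G$, since two nonadjacent ones would form an induced 4-cycle with $a$ and $b$. The new vertex therefore lies on no induced cycle of length at least four. This completes the induction.

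### The case $\mu(G)\le7$

We use the following published result.

> **Theorem (Song and Thomas [9]).** A graph with $n\ge9$ vertices and at least $7n-27$ edges has a $K_9$ minor, or is isomorphic to $K_{2,2,2,3,3}$, or is obtained from disjoint copies of $K_{1,2,2,2,2,2}$ by identifying cliques of size six.

Suppose that $G$ violates (1) and $\mu(G)\le7$. Then $G$ has an edge. By (F3), adding a vertex adjacent to all others raises $\mu$ by one, and so raises both sides of (1) by $n$. We may therefore assume that $\mu(G)=7$ and $|E(G)|\ge7n-27$. Here $n\ge8$ by (F2), and $n\neq8$ because $\binom82<29$.

Contracting an edge between the two parts of size three turns $K_{2,2,2,3,3}$ into $K_{1,2,2,2,2,2}$. So, by the Song–Thomas theorem, $G$ has $K_9$ or $K_{1,2,2,2,2,2}$ as a minor. The first has $\mu=8$. The second has 11 vertices and its complement is a star forest, so it has $\mu\ge8$ by Lemma 2. Either way, (F1) contradicts $\mu(G)=7$. ∎
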